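\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}

\title{Non-vanishing theorems and syzygies for Calabi--Yau and Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the obstruction to projective normality on a family of Calabi--Yau
and Fano manifolds of Picard number one. It follows that the theorems of Mayer,
Saint-Donat and Iskovskikh have no analogue that is independent of the
dimension, and that the bound $n+2$ in Mukai's conjecture cannot be lowered to
$n$, even among bundles separating jets of order linear in $n$.
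\end{abstract}

\maketitle

\section{Introduction}

This article concerns the multiplication of sections of line bundles on
Calabi--Yau and Fano manifolds of large dimension. We prove vanishing and
non-vanishing theorems for the kernel bundles that control it, and we draw the
consequences for syzygies.

Gallego and Purnaprajna \cite{GP} formulate a principle: under suitable
conditions, a product of $p+1$ ample and base point free line bundles should
satisfy the condition $N_p$. They establish it for the powers of a line bundle on
a K3 surface and on a Fano $n$-fold of index $n-2$. Their bounds do not involve
$n$. One would like to know whether bounds of this kind hold for all Fano
manifolds, and for all Calabi--Yau manifolds, once the factors are assumed to be
very ample. We show that they do not, already for $p=0$.

We first recall what is known. On a K3 surface every very ample line bundle is
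normally generated (Mayer \cite{M}, Saint-Donat \cite{SD}), and so is a very
ample anticanonical bundle on a Fano threefold (Iskovskikh \cite{I}). On K3
surfaces the Clifford index decides all the conditions $N_p$, by work of Voisin
and of Aprodu and Farkas; see \cite{AF} and \cite{AKL}. On an abelian variety of
any dimension, $(p+3)A$ satisfies $N_p$ whenever $A$ is ample \cite{P}. On an
arbitrary smooth $n$-fold, Ein and Lazarsfeld \cite{EL} prove $N_p$ for
$K_X+(n+1+p)H+B$, where $H$ is very ample and $B$ is nef. Mukai's conjecture
predicts $N_p$ for $K_X+mA$ when $A$ is ample and $m\ge n+2+p$. Caucci and Park
\cite{CP} have recently disproved it, using the product of a curve of genus two
with an elliptic curve, and projective bundles over that surface. Their examples
are irregular, and say nothing about Fano or simply connected Calabi--Yau
manifolds.

Our terminology is the usual one. For an ample line bundle $L$ on $X$, put
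$R(L)=\bigoplus_{q\ge0}H^0(X,qL)$. We call $L$ \emph{normally generated}, or say
that it satisfies $N_0$, if $R(L)$ is generated in degree one; such an $L$ is
very ample. It satisfies $N_p$ if the Koszul groups $K_{t,q}(X,L)$ vanish for
$t\le p$ and $q\ge2$. It is \emph{$k$-jet ample} if its sections surject onto
$L\otimes\OO_X/\mathfrak m_{1}^{k_1}\cdots\mathfrak m_{r}^{k_r}$ for the ideals
$\mathfrak m_i$ of any distinct points and any $k_i$ with $\sum k_i=k+1$. If
$\operatorname{Pic}X=\Z A$ with $A$ ample and $-K_X=iA$, we call $i$ the index
and $c=n+1-i$ the coindex of $X$. We allow $i=0$. The Fano varieties of \cite{GP}
have coindex three.

For every $i\ge0$ and every even $c\ge6$ we exhibit a simply connected manifold
of index $i$ and coindex $c$ on which $mA$ is $\lfloor m/5\rfloor$-jet ample for
all $m\ge5$, and we determine exactly which of these bundles are normally
generated. No odd multiple below $c$ is. In particular $K_X+nA$ is
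$\lfloor (c-1)/5\rfloor$-jet ample and not normally generated, whereas $K_X+mA$ is
normally generated for all $m\ge n+2$. So the linear dependence on $n$ in the
theorem of Ein and Lazarsfeld is needed even when $K_X$ is trivial. On the same
manifolds $6pA$ satisfies $N_p$ for every $p\ge1$. Hence, however large $p$ is, a
bundle satisfying $N_p$ may lose $N_0$ when it is tensored with a very ample
bundle. A variant gives very ample bundles of which any prescribed number of
initial multiples have section rings with generators in arbitrarily high degree.

These results do not decide Mukai's conjecture for Calabi--Yau or Fano manifolds.
Our examples stop two short of a counterexample.

The manifolds are weighted complete intersections in the sense of Mori
\cite{Mo}. The main family, $X_{6,\dots,6}\subset\PP(1^l,2^j,3^j)$, occurs as an
extremal case in the work of Pizzato, Sano and Tasin \cite{PST} on effective
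non-vanishing. The obstruction we find is a higher-dimensional form of the parity
argument showing that the canonical ring of a hyperelliptic curve is not
generated in degree one. The vanishing and non-vanishing theorems are in
Section~4, and the statements for Calabi--Yau and Fano varieties are in Section~6.

\section{A family of polarized manifolds}

We work over $\C$. Fix coprime integers $a,b\ge2$ and integers $j\ge3$, $l\ge1$.
Let
\[
S=\C[x_1,\dots,x_l,\;y_1,\dots,y_j,\;z_1,\dots,z_j],\qquad
\deg x_h=1,\quad \deg y_h=a,\quad \deg z_h=b .
\]
Choose a $j\times(l+2j)$ matrix all of whose maximal minors are nonzero. Let
$F_1,\dots,F_j\in S_{ab}$ be the entries of its product with the column vector
\[
(x_1^{ab},\dots,x_l^{ab},\;y_1^b,\dots,y_j^b,\;z_1^a,\dots,z_j^a).
\]
Put $R=S/(F_1,\dots,F_j)$ and $X=X(a,b;j,l)=\operatorname{Proj}R$. We may solve
the equations either for the $y_h^b$ or for the $z_h^a$. So in $R$, for every $k$,
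\begin{equation}\label{solve}
y_k^b\in\operatorname{span}_h\{x_h^{ab},\,z_h^a\},\qquad
z_k^a\in\operatorname{span}_h\{x_h^{ab},\,y_h^b\}.
\end{equation}

\begin{proposition}\label{basic}
The variety $X$ is smooth and simply connected, of dimension $n=l+j-1$. The sheaf
$A=\OO_X(1)$ is an ample line bundle generating $\operatorname{Pic}X$, and
\[
K_X=\bigl(j(ab-a-b)-l\bigr)A .
\]
For all $m$ one has $H^0(X,mA)=R_m$, and $H^q(X,mA)=0$ for $0<q<n$. The open sets
$\{x_h\ne0\}$ and $\{y_iz_k\neq0\}$ cover $X$.
\end{proposition}

\begin{proof}
By \eqref{solve}, $R$ is finite over $\C[x,y]$. So it is a complete intersection
of dimension $l+j\ge4$. Let $U$ be the complement of the origin in
$\operatorname{Spec}R$. Any $j$ columns of our matrix are independent, so a point
of $U$ has at least $j+1$ nonzero coordinates. This has two consequences. First,
the Jacobian matrix has rank $j$, and $U$ is smooth. Second, the nonzero
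coordinates are not all among the $y$'s and not all among the $z$'s. This gives
the last assertion, and shows that $\C^*$ acts freely on $U$.

Thus $U\to X$ is a principal $\C^*$-bundle, $X$ is smooth, $A$ is a line bundle,
and $\OO_X(m)=mA$. The statements on cohomology and on $K_X$ are the standard ones
for a graded complete intersection. By Grothendieck's theorem \cite[XI, 3.14]{SGA},
a complete intersection which is regular in codimension three is factorial, whence
$\operatorname{Pic}X=\Z A$. Finally $U$, and therefore $X$, is simply connected,
because the link of an isolated complete intersection singularity of dimension $d$
is $(d-2)$-connected \cite{H}.
\end{proof}

Every integer $m\ge(a-1)(b-1)$ is the degree of a monomial in $y_i$ and $z_k$, so
$mA$ is base point free for such $m$. Very ampleness also sets in at a value that
does not depend on $j$ or $l$.

\begin{proposition}\label{va}
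The bundle $mA$ is very ample for $m\ge3ab$. If $(a,b)=(2,3)$, it is very ample
for $m=5$ and for $m\ge7$.
\end{proposition}

\begin{proof}
It is enough to cover $X$ by sets $X_s=\{s\ne0\}$, with $s\in R_m$, whose
coordinate rings are generated by $R_m/s$. For $s=x_h^m$ this condition is clear.

Let $s=y_i^\alpha z_k^\beta$ have degree $m$, with $\alpha,\beta\ge1$, and put
$\tau=z_k^a/y_i^b$. The ring of $X_s$ is spanned by the Laurent monomials of degree
zero whose denominators involve only $y_i$ and $z_k$. Suppose that for each
variable $v$ there is a monomial $\mu_v$ in $y_i,z_k$ of degree $m-\deg v$. Then
each of these Laurent monomials is a product of elements $v\mu_v/s$ and an
integral power of $\tau$. So it remains to see that $\tau$ and $\tau^{-1}$ lie in
the algebra generated by $R_m/s$.

If $m\ge3ab$, the $\mu_v$ exist, and we can choose $\alpha\ge b$ and $\beta\ge a$.
Then $\tau^{\pm1}s\in R_m$.

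Now let $(a,b)=(2,3)$, $m=5$ and $s=y_iz_k$. Again the $\mu_v$ exist. The space
$R_5/s$ contains
\[
y_h/y_i,\qquad x_h^2/y_i,\qquad z_h/z_k,\qquad x_h^3/z_k .
\]
By \eqref{solve}, $\tau$ is a linear combination of cubes of elements of the first
two kinds, and $\tau^{-1}$ is a linear combination of squares of elements of the
last two kinds. So $5A$ is very ample. For $m\ge7$ add the base point free bundle
$(m-5)A$.
\end{proof}

\section{General lemmas}

Two lemmas will be needed. The first tells when a monomial in variables of weights
$1,2,3$ has a factor of a given degree.

\begin{lemma}\label{split}
Let $(a,b)=(2,3)$ and $m\ge2$, and let $\mu\in S$ be a monomial of degree
$D\ge2m$. Then $\mu$ has a factor of degree $m$, except possibly in these cases:
\begin{enumerate}
\item[(E1)] $m$ is odd and $\mu$ involves only the $y$'s;
\item[(E2)] $3\nmid m$ and $\mu=z^\beta u$, where $u$ is $1$ or a single variable
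$x_h$ or $y_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ contain $e_1$, $e_2$, $e_3$ variables of weights $1$, $2$, $3$, counted
with multiplicity. Let $\Sigma$ be the set of degrees of its factors.

Suppose that $e_1\ge2$, or that $e_1,e_2\ge1$. Start from a factor with weights
$1,1$ or $1,2$, and add the other variables one at a time. At each step the set of
degrees is an interval, so $\Sigma=[0,D]$.

Suppose that $e_1=0$, $e_2\ge2$ and $e_3\ge1$. The weights $2,2,3$ give every
degree in $[2,5]$. Adding the other variables one at a time shows that
$\Sigma\supset[2,D-2]$, and this interval contains $m$.

In the remaining cases, either $e_1=e_3=0$, and any even $m$ is in $\Sigma$, or
$e_1+e_2\le1$. In the latter case $3e_3\ge2m-2\ge m$, so $m\in\Sigma$ if $3\mid m$.
\end{proof}

The second lemma passes from a graded ring to its Veronese subrings. The argument
is that of Bruns, Conca and R\"omer \cite{BCR}.

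\begin{lemma}\label{ver}
Let $P$ be a standard graded polynomial ring and $\Lambda=P/I$ a graded quotient.
Suppose that $\Lambda$ has a graded free resolution $G_\bullet$ over $P$ in which
$G_i$ is generated in degrees at most $2i$. Then for each $k\ge1$ the Koszul groups
$K_{p,q}$ of $\bigoplus_q\Lambda_{qk}$ with respect to $\Lambda_k$ vanish for
$p\le k$ and $q\ge2$.
\end{lemma}

\begin{proof}
For a graded $P$-module $N$, let $H_t(N)_d$ be the homology of the Koszul complex
at the term $\bigwedge^tP_k\otimes N_{d-tk}$. Green's vanishing theorem for
projective space \cite[Theorem 2.2]{G} says that
\[
H_t(P)_d=0\qquad\text{for } d\ge(t+1)k+t .
\]
Hence $H_{p-i}(G_i)_d=0$ as soon as
\[
d\ge 2i+(p-i+1)k+(p-i)=(p+1)k+p-i(k-1).
\]
If $p\le k$ and $d\ge(p+2)k$, this holds for all $0\le i\le p$, and therefore
$H_p(\Lambda)_d=0$. The kernel of $P_k\to\Lambda_k$ acts by zero on $\Lambda$, so
$K_{p,q}$ is a direct summand of $H_p(\Lambda)_{(p+q)k}$.
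\end{proof}

\section{Vanishing and non-vanishing theorems}

For a base point free line bundle $L$, let $M_L$ be the kernel of the evaluation
map $H^0(L)\otimes\OO_X\to L$. By Proposition~\ref{basic},
\begin{equation}\label{coker}
H^1(M_{mA}\otimes m'A)=\operatorname{coker}\,(R_m\otimes R_{m'}\longrightarrow
R_{m+m'}).
\end{equation}
The loci of the weighted projective space with nontrivial stabilizer do not meet
$X$. Their intersections with the cone over $X$ are nevertheless fat points, with
socle degree proportional to $j$. These fat points obstruct the multiplication of
sections.

\begin{theorem}\label{nonvan}
Suppose that $m$ is prime to $a$ and $1\le m\le j(b-1)$. Then $R(mA)$ has a
minimal generator of degree $a$. In particular $mA$ is not normally generated.
\end{theorem}

\begin{proof}
The ring
\[
B=R/(x,z)=\C[y_1,\dots,y_j]/(y_1^b,\dots,y_j^b)
\]
is nonzero exactly in the degrees $0,a,2a,\dots,j(b-1)a$. So $B_{am}\ne0$, while
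$B_{qm}=0$ for $0<q<a$. Thus the surjection $R_{am}\to B_{am}$ kills all the
products $R_{qm}\cdot R_{(a-q)m}$ with $0<q<a$.
\end{proof}

For $(a,b)=(2,3)$ the two fat points, one of them thickened to first order,
account for the whole obstruction.

\begin{theorem}\label{van}
Let $X=X(2,3;j,l)$ and $m'\ge m\ge5$.
\begin{enumerate}
\item[(1)] $H^1(M_{mA}\otimes m'A)=0$ if both of the following hold:
\[
m\text{ is even or }m+m'>4j;\qquad 3\mid m\text{ or }m+m'>3j+2 .
\]
\item[(2)] $h^1(M_{mA}\otimes mA)=\delta_2+\delta_3$. Here $\delta_2$ is the
coefficient of $t^m$ in $(1+t+t^2)^j$ if $m$ is odd, and is $0$ if $m$ is even,
while
\[
\delta_3=0,\qquad j\binom{j}{(2m-2)/3},\qquad l\binom{j}{(2m-1)/3}
\]
for $m\equiv0,1,2\pmod 3$ respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a monomial of degree $m+m'$ \emph{exceptional} if it falls under (E1) or
(E2). By Lemma~\ref{split}, every other monomial is zero in the cokernel
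\eqref{coker}.

Let $y^\alpha$ be of type (E1), so that $|\alpha|\ge m\ge5$, and suppose that
$\alpha_k\ge3$ for some $k$. Replace $y_k^3$ using \eqref{solve}. Each resulting
monomial contains at least two $y$'s and a variable of odd weight, so it is not
exceptional.

Let $z^\beta u$ be of type (E2). Then $3|\beta|\ge2m-2\ge8$, so $|\beta|\ge3$.
Suppose that $\beta_k\ge2$ for some $k$, and replace $z_k^2$ using \eqref{solve}.
Each resulting monomial contains a $z$ and at least three variables of weight $1$
or $2$, so it is not exceptional either.

Therefore the cokernel is spanned by
\begin{enumerate}
\item[(i)] the monomials $y^\alpha$ of degree $m+m'$ with all $\alpha_k\le2$, if
$m$ is odd;
\item[(ii)] the monomials $z^\beta u$ of degree $m+m'$ with all $\beta_k\le1$ and
$u$ as in (E2), if $3\nmid m$.
\end{enumerate}
Monomials of the first kind have degree at most $4j$, and those of the second kind
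have degree at most $3j+2$. This proves (1).

Now let $m'=m$. There are $\delta_2$ monomials in (i) and $\delta_3$ in (ii), and
we must show that they are independent in the cokernel. Consider the quotients
\[
B=R/(x,z)=\C[y]/(y_1^3,\dots,y_j^3),\qquad
B'=R/(x,y)^2=S/\bigl((x,y)^2,z_1^2,\dots,z_j^2\bigr).
\]
If $m$ is odd, then $R_m\subset(x,z)$, so $R_{2m}\to B_{2m}$ factors through the
cokernel. It sends the monomials (i) to a basis and kills the monomials (ii). If
$3\nmid m$, then $R_m\subset(x,y)$, so $R_{2m}\to B'_{2m}$ factors through the
cokernel. It sends the monomials (ii) to a basis and kills the monomials (i).
Independence follows.
\end{proof}

\begin{corollary}\label{ng}
Let $X=X(2,3;j,l)$ and $m\ge5$. Then $mA$ is normally generated if and only if both
of the following hold:
\[
m\text{ is even or }m>2j;\qquad 3\mid m\text{ or }2m>3j+2 .
\]
In all cases $mA$ is $\lfloor m/5\rfloor$-jet ample.
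\end{corollary}

\begin{proof}
If both conditions hold, apply Theorem~\ref{van}(1) with $m'=qm$ for every
$q\ge1$. If the first fails then $\delta_2>0$, and if the second fails then
$\delta_3>0$.

In particular $6A$ is normally generated, hence very ample. With
Proposition~\ref{va}, this shows that $mA$ is very ample for all $m\ge5$. So $mA$ is
a product of $\lfloor m/5\rfloor$ very ample bundles, and a product of $k$ very
ample bundles is $k$-jet ample \cite{BS}.
\end{proof}

\section{Higher syzygies}

The multiples of $6A$ behave in the opposite way. They obey the principle of
\cite{GP}, with a bound independent of the dimension.

\begin{theorem}\label{np}
On $X(2,3;j,l)$ the bundle $6pA$ satisfies $N_p$ for every $p\ge1$.
\end{theorem}

The proof rests on a sorting argument of the kind used for Veronese rings in
\cite[Chapter 14]{St}. Put $S'=\bigoplus_qS_{6q}$. Let $P$ be the polynomial ring
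with one variable $T_u$ of degree one for each monomial $u\in S_6$. By
Lemma~\ref{split}, the map $P\to S'$ sending $T_u$ to $u$ is surjective.

\begin{lemma}\label{gb}
The kernel of $P\to S'$ has an initial ideal generated by quadratic monomials.
\end{lemma}

\begin{proof}
If $u\in S_6$ contains $e_1$, $e_2$, $e_3$ variables of weights $1$, $2$, $3$, call
$(e_2,e_3)$ its \emph{type} and put $\varphi(u)=e_1^2+4e_2^2+9e_3^2$. There are
seven types, which we label by a number $r$:
\[
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&6\\ \hline
(e_2,e_3)&(1,1)&(0,0)&(1,0)&(2,0)&(3,0)&(0,2)&(0,1)\\
\varphi&14&36&20&20&36&36&18
\end{array}
\]
The triangles $126$, $023$, $034$, $045$, $056$, $026$ triangulate the convex hull
of these points. Call two types \emph{adjacent} if they are joined by an edge of
the triangulation. Every set of pairwise adjacent types lies in one triangle.
There are nine pairs of distinct, non-adjacent types. Each has the same sum in
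$\Z^2$ as a pair with a smaller total value of $\varphi$:
\begin{equation}\label{moves}
\begin{gathered}
13\to22,\quad14\to23,\quad24\to33,\quad15\to66,\quad01\to26,\\
25\to06,\quad35\to00,\quad36\to02,\quad46\to03 .
\end{gathered}
\end{equation}

Let $\iota(u)$ be the sum of the subscripts of the variables in $u$, with
multiplicity. Give $T_u$ the weight
\[
\bigl(\varphi(u),\;-r(u)\iota(u),\;-\iota(u)^2\bigr)\in\Z^3 .
\]
Order the monomials of $P$ by degree, then lexicographically by weight, then by any
monomial order.

Write $u\preceq v$ if every $x$ occurring in $u$ has subscript at most that of every
$x$ occurring in $v$, and likewise for the $y$'s and for the $z$'s. Call $T_uT_v$
\emph{good} if the two types are equal or adjacent and the factors can be named so
that $r(u)\le r(v)$ and $u\preceq v$. We allow $u=v$.

We claim that if $T_uT_v$ is not good, then $uv=u'v'$ for some
$T_{u'}T_{v'}<T_uT_v$. If the types are distinct and not adjacent, take any
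factorization with the types given by \eqref{moves}. This lowers the first entry of
the weight. Otherwise assume $r(u)\le r(v)$. Keep the two types, and give $u'$ the
smallest available subscripts for each of the three letters. Then $u'\preceq v'$,
and $u'$ is the unique factor of $uv$ of its type with the least value of $\iota$.
Since $T_uT_v$ is not good, $\iota(u')<\iota(u)$. If $r(u)<r(v)$, the first entry
of the weight is unchanged and the second decreases. If $r(u)=r(v)$, then also
$\iota(u')<\iota(v)$, so the first two entries are unchanged and the third
decreases. This proves the claim. Hence the quadratic monomials that are not good
lie in the initial ideal.

To see that they generate it, it suffices to show that a monomial
$T_{u_1}\cdots T_{u_q}$ all of whose quadratic factors are good is determined by
$u_1\cdots u_q\in S'$. Its types lie in one triangle of the triangulation, so their
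multiplicities are determined by their sum. The relation $\preceq$ is transitive on
monomials of a fixed type. So we can number the factors in such a way that
$r(u_s)\le r(u_t)$ and $u_s\preceq u_t$ for $s<t$. Then, for each letter, the
variables of the product are dealt out to $u_1,u_2,\dots$ in increasing order of
subscripts, in numbers prescribed by the types. This determines the $u_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{np}]
The $i$-th term of the Taylor resolution of a quadratic monomial ideal is generated
in degrees at most $2i$. Graded Betti numbers can only increase on passing to an
initial ideal. So by Lemma~\ref{gb} the minimal resolution of $S'$ over $P$ has the
same property.

The $F_h$ are elements of degree one of $S'$. They form a regular sequence there,
since their Koszul complex on $S'$ is a direct summand of their Koszul complex on
$S$. The quotient is $R(6A)$. Tensor the resolution of $S'$ with the Koszul complex
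on linear forms of $P$ lifting the $F_h$. The result is a resolution of $R(6A)$ to
which Lemma~\ref{ver} applies. Take $k=p$ in that lemma.
\end{proof}

\section{Syzygies of Calabi--Yau and Fano varieties}

The number $l$ does not enter the criteria of Sections 4 and 5, so we may use it to
prescribe the canonical bundle.

\begin{theorem}\label{main}
Let $i\ge0$ and $n$ be integers such that $c=n+1-i$ is even and at least $6$. There
is a smooth, simply connected projective $n$-fold $X$, with $H^q(\OO_X)=0$ for
$0<q<n$, with $\operatorname{Pic}X$ generated by an ample bundle $A$, and with
$-K_X=iA$, such that the following hold.
\begin{enumerate}
\item[(1)] For $m\ge5$, the bundle $mA$ is $\lfloor m/5\rfloor$-jet ample.
\item[(2)] For $m\ge5$, it fails to be normally generated exactly when $m$ is odd
and $m<c$, or when $3\nmid m$ and $m\le\frac34c+1$.
\item[(3)] For $p\ge1$, the bundle $6pA$ satisfies $N_p$.
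\end{enumerate}
\end{theorem}

\begin{proof}
Take $X(2,3;j,l)$ with $j=c/2$ and $l=j+i$. Apply Proposition~\ref{basic},
Corollary~\ref{ng} and Theorem~\ref{np}.
\end{proof}

The smallest case is the Calabi--Yau fivefold $X_{6,6,6}\subset\PP(1^3,2^3,3^3)$.
There $5A$ is very ample, and by Theorem~\ref{van} the products of its sections span
a subspace of codimension $6$ in $H^0(10A)$.

\begin{corollary}\label{cor}
Let $X$ be as in Theorem~\ref{main}, and let $H$ be the very ample bundle $5A$.
\begin{enumerate}
\item[(1)] The bundle $K_X+mA$ is normally generated for every $m\ge n+2$. The
bundle $K_X+nA$ is $\lfloor(c-1)/5\rfloor$-jet ample and is not normally generated.
\item[(2)] The bundle $kH$ is not normally generated for any odd $k$ with
$1\le k<c/5$.
\item[(3)] If $p\ge1$ and $c\ge6p+6$, then $L=6pA$ satisfies $N_p$, while $L+H$
does not satisfy $N_0$.
\end{enumerate}
\end{corollary}

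\begin{proof}
We have $K_X+mA=(c-1+m-n)A$. All three statements now follow from
Theorem~\ref{main}.
\end{proof}

If $-K_X$ is nef and $H$ is very ample, the theorem of Ein and Lazarsfeld with
$B=-K_X+(k-n-1)H$ shows that $kH$ is normally generated for $k\ge n+1$. By
Corollary~\ref{cor}(2), this has the right order of growth in $n$, for Calabi--Yau
manifolds and for Fano manifolds of any fixed index.

In Corollary~\ref{cor} the bundle $6H$ is normally generated. Changing the weights
removes any such fixed multiple.

\begin{theorem}\label{all}
Given integers $i\ge0$ and $k_0,d\ge1$, there is a smooth, simply connected
projective variety $X$ of Picard number one and index $i$, with a very ample line
bundle $H$, such that each of the rings
\[
R(H),\ R(2H),\ \dots,\ R(k_0H)
\]
has a minimal generator of degree greater than $d$.
\end{theorem}

\begin{proof}
Choose an odd prime $a>\max(k_0,d)$. Put $b=2$, $j=k_0(6a+1)$ and $l=j(a-2)+i$, and
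let $X=X(a,b;j,l)$. By Proposition~\ref{basic}, $-K_X=iA$. By
Proposition~\ref{va}, $H=(6a+1)A$ is very ample. For $1\le k\le k_0$, the integer
$m=k(6a+1)$ is prime to $a$ and is at most $j=j(b-1)$. Theorem~\ref{nonvan} then
gives a minimal generator of $R(kH)$ in degree $a$.
\end{proof}

\end{document}
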